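\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Ts}{\Theta^*}
\newcommand{\Th}{\widehat{\Theta}}
\newcommand{\Dh}{\widehat{\Delta}}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\fro}[1]{\|#1\|_F}
\newcommand{\nuc}[1]{\|#1\|_1}
\newcommand{\ui}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\KL}{KL}

\title{Estimation of (near) low-rank matrices in every unitarily invariant norm:\\
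sharp sample sizes for nuclear norm regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least squares with nuclear norm regularization for estimating a
$k\times p$ matrix of exact or approximate rank $r$ from $N$ noisy linear
observations. The theorem of Negahban and Wainwright gives the optimal Frobenius
error once $N\gtrsim r(k+p)$. For the operator norm, the best guarantee for
sub-Gaussian designs has required $N\gtrsim r^2(k+p)$. We determine the correct
sample size. If the observation matrices have independent sub-Gaussian entries,
then $N\gtrsim r(k+p)$ suffices, for every target matrix and every noise vector
independent of the design. For general isotropic sub-Gaussian designs with
Gaussian noise, $N\gtrsim r^{3/2}(k+p)$ suffices, and we show that the exponent
$3/2$ cannot be lowered. In both cases we obtain matching upper and lower bounds
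on the error in all unitarily invariant norms simultaneously, with no
logarithmic factors, and the estimator does not overestimate the rank.
\end{abstract}

\section{Introduction}

In many high-dimensional problems the unknown parameter is a matrix
$\Ts\in\R^{k\times p}$ with more entries than there are observations, and
estimation is possible because $\Ts$ is close to having low rank. The standard
convex method is regularization by the nuclear norm~\cite{RFP}. Negahban and
Wainwright~\cite{NW} analyzed this method for a general observation model. Their
main theorem states that if the loss satisfies restricted strong convexity (RSC)
with constant curvature, and the regularization parameter $\lambda$ dominates
the noise, then up to a tolerance term
\begin{equation}\label{eq:NW}
\fro{\Th-\Ts}^2\;\lesssim\;\lambda^2r+\lambda\sum_{j>r}\sigma_j(\Ts).
\end{equation}
Cand\`es and Plan~\cite{CP} obtained Frobenius oracle inequalities under the
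restricted isometry property (RIP), and related bounds appear in~\cite{RT,KLT}.
Sharp RIP thresholds for Frobenius recovery have recently been
established~\cite{MZ,Zhang}. For sub-Gaussian designs, RSC and RIP hold once
$N\gtrsim rd$, where $d=k+p$.

A Frobenius bound does not say how the error is distributed among directions.
For a matrix of rank $r$, inequality~\eqref{eq:NW} allows a single singular
value of the error to be as large as $\lambda\sqrt r$. To recover the rank or
individual singular values, one wants an operator norm bound of order $\lambda$.
In multivariate regression and autoregression with a well-conditioned sample
covariance, such a bound is immediate from the optimality conditions. In the
compressed sensing model it is not. The closest earlier result is due to
Xia~\cite{Xia}, who proved the bound for isotropic sub-Gaussian designs when
$N\gtrsim d\max\{r^2,r\log d\log N\}$, and asked whether the factor $r^2$ is
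needed. McRae~\cite{McRae} showed that under RIP with constant $\delta$, the
estimate has rank at most $(1+O(\delta^2))r$ for sufficiently large $\lambda$.
This excludes overestimation only when $\delta\lesssim r^{-1/2}$, which again
corresponds to $N\gtrsim r^2d$. Operator norm bounds are also known for other
problems or procedures: for matrix completion~\cite{KLT,Lounici,CCFMY}, and for
the iterates of factorized gradient descent under a Gaussian design~\cite{SZ},
where rotation invariance is available.

The purpose of this paper is to strengthen~\eqref{eq:NW} to a two-sided bound in
every unitarily invariant norm, and to find the sample size at which this is
possible. The answer depends on the design.
\begin{itemize}
\item For independent sub-Gaussian entries, the sample size is $rd$
(Theorem~\ref{thm:ind}). No estimator can succeed with fewer observations in
order.
\item For general isotropic sub-Gaussian designs with Gaussian noise, the
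operator norm error is at most of order $\lambda(1+r^{3/2}d/N)$
(Theorem~\ref{thm:iso}), and there are designs that attain this bound
(Theorem~\ref{thm:low}). The sample size is therefore $r^{3/2}d$.
\end{itemize}
In particular, the strengthened conclusion does not follow from RSC or from RIP
with a small constant.

Our proofs use leave-one-out comparisons, as in~\cite{EK,CCFMY}, together with
the entropy method~\cite{BLM}. The role of the Jacobian of the fitted values is
familiar from de-biasing under Gaussian designs~\cite{BZ}, and the use of
entrywise bounds for non-Gaussian designs from work on universality~\cite{HS}.
The difficulty here is that a fixed linear functional of the estimate must be
controlled with failure probability $e^{-Cd}$, for a penalty that is neither
separable, smooth nor strongly convex.

Section~\ref{sec:setup} describes the model, and Section~\ref{sec:results}
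states the results and their consequences. The proofs are in
Section~\ref{sec:proofs}, with some lemmas deferred to the appendices.

\paragraph{Notation:} We write $\ip AB=\operatorname{trace}(A^TB)$, and $|v|$
for the Euclidean norm of a vector. Singular values $\sigma_j(\cdot)$ are in
non-increasing order. The Schatten $q$-norm is $\|\cdot\|_q$, so that
$\nuc\cdot$ is the nuclear norm, $\|\cdot\|_2=\fro\cdot$ and
$\|\cdot\|_\infty=\op\cdot$. The matrix $[\Theta]_\lambda$ is obtained from
$\Theta$ by replacing each $\sigma_j$ with $\min\{\sigma_j,\lambda\}$. Thus
$\Theta-[\Theta]_\lambda$ is the singular value soft-thresholding of $\Theta$.
The sub-Gaussian and sub-exponential norms are $\|\cdot\|_{\psi_2}$ and
$\|\cdot\|_{\psi_1}$. The letters $c,C$ denote positive constants that depend
only on the sub-Gaussian parameter $K$ below and may change between occurrences.

\section{Background and problem set-up}\label{sec:setup}

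\subsection{The observation model}

We observe $y_i=\ip{X_i}{\Ts}+\eps_i$ for $i=1,\dots,N$, or in operator form
$y=\X(\Ts)+\eps$. The adjoint of $\X$ is $\X^*(w)=\sum_iw_iX_i$, and we set
$\Sh=\X^*\X/N$. The design is \emph{isotropic sub-Gaussian} if the matrices
$X_i$ are independent and centered, and
\begin{equation}\label{eq:iso}
\E\ip{X_i}{B}^2=\fro B^2,\qquad \|\ip{X_i}{B}\|_{\psi_2}\le K\fro B
\qquad\text{for all }B\in\R^{k\times p}.
\end{equation}
It has \emph{independent entries} if, in addition, the entries of each $X_i$ are
independent. Gaussian, Rademacher and uniform entries of unit variance are
examples. The matrix $\Ts$ is fixed, and the noise is independent of the design.

\subsection{The estimator and its effective noise}

For $\lambda>0$, we consider
\begin{equation}\label{eq:sdp}
\Th\in\arg\min_{\Theta\in\R^{k\times p}}
\Big\{\frac1{2N}|y-\X(\Theta)|^2+\lambda\nuc\Theta\Big\},
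\qquad \Dh=\Th-\Ts.
\end{equation}
Define the \emph{effective noise}
\begin{equation}\label{eq:Xi}
\Xi:=\Dh+\X^*\big(y-\X(\Th)\big)/N=(I-\Sh)\Dh+\X^*(\eps)/N.
\end{equation}
The optimality condition for~\eqref{eq:sdp} says precisely that $\Th$ is the
soft-thresholding of $\Ts+\Xi$:
\begin{equation}\label{eq:svt}
\Th=\Ts+\Xi-[\Ts+\Xi]_\lambda .
\end{equation}
We measure the complexity of $\Ts$ by the \emph{effective rank}
\[
R:=1+\sum_j\min\{\sigma_j(\Ts)^2/\lambda^2,\,1\}.
\]
It is at most $1+\rank(\Ts)$. Given a noise level $\nu\ge0$, we put
\begin{equation}\label{eq:gamma}
\gamma:=\Big(R+\frac{\nu^2}{\lambda^2}\Big)\frac dN,\qquad
\beta:=R^{3/2}\,\frac dN .
\end{equation}
Smallness of $\gamma$ amounts to the two usual requirements $N\gtrsim Rd$ and
$\lambda\gtrsim\nu\sqrt{d/N}$.

\section{Main results and some consequences}\label{sec:results}

\subsection{Results for general matrices}

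We begin with an elementary deterministic statement, valid for any operator
$\X$. It reduces all the questions above to a bound on $\op\Xi$.

\begin{proposition}\label{prop:det}
If $\op\Xi\le\lambda/2$, then $\rank(\Th)\le\#\{j:\sigma_j(\Ts)>\lambda/2\}$ and
$\op\Dh\le3\lambda/2$. Moreover, for every unitarily invariant norm $\ui\cdot$,
\begin{equation}\label{eq:two}
\tfrac12\,\ui{[\Ts]_\lambda}\;\le\;\ui{\Th-\Ts}\;\le\;6\,\ui{[\Ts]_\lambda}.
\end{equation}
\end{proposition}

The substance of the paper is in the next two theorems. In both,
$\gamma_0\in(0,1)$ is a constant that depends only on $K$.

\begin{theorem}[Independent entries]\label{thm:ind}
Suppose that the design has independent entries, that $|\eps|\le\nu\sqrt N$, and
that $\gamma\le\gamma_0$. Then with probability at least $1-Ce^{-d}$, the
program~\eqref{eq:sdp} has a unique solution, and
\[
\op\Xi\le C\gamma^{1/4}\lambda\le\lambda/2 .
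\]
In particular, all the conclusions of Proposition~\ref{prop:det} hold.
\end{theorem}

\begin{theorem}[Isotropic designs]\label{thm:iso}
Suppose that the design is isotropic sub-Gaussian, that
$\eps\sim N(0,\nu^2I)$, and that $\gamma\le\gamma_0$. Then with probability at
least $1-Ce^{-d}$, the program~\eqref{eq:sdp} has a unique solution, and
\[
\op\Xi\le C(\gamma^{1/4}+\beta)\lambda,\qquad
\op{\Th-\Ts}\le C\lambda\Big(1+\frac{R^{3/2}d}{N}\Big).
\]
If also $\beta\le\gamma_0$, then all the conclusions of
Proposition~\ref{prop:det} hold.
\end{theorem}

\noindent\textbf{Remarks:} Neither theorem restricts the size, the gaps or the
singular vectors of $\Ts$, and Theorem~\ref{thm:ind} does not require the noise
to be centered or random. In the Frobenius norm, the bound~\eqref{eq:two}
identifies the squared error as being of order
$\sum_j\min\{\sigma_j,\lambda\}^2$. The corresponding upper bound is of the type
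proved in~\cite{CP}, whereas the best choice of $r$ in~\eqref{eq:NW} gives the
larger quantity $\lambda\sum_j\min\{\sigma_j,\lambda\}$.

\medskip
The term $\beta$ in Theorem~\ref{thm:iso} cannot be removed or reduced.

\begin{theorem}[The exponent $3/2$ is sharp]\label{thm:low}
There are absolute constants $K$ and $\gamma_1>0$ with the following property.
Let $k=p\ge r\ge2$, $\lambda>0$ and $\nu\ge0$, and suppose that
\[
(r+\nu^2/\lambda^2)\,p/\gamma_1\;\le\;N\;\le\;r^{3/2}p .
\]
Then there are an i.i.d.\ isotropic sub-Gaussian design and a matrix $\Ts$ of
rank $r$ such that, under $N(0,\nu^2I)$ noise, with probability at least $3/4$,
\[
\op{\Th-\Ts}\;\ge\;\frac\lambda4\cdot\frac{r^{3/2}p}{N}.
\]
\end{theorem}

\noindent\textbf{Remarks:} When $N$ is a large constant multiple of $rp$, these
designs satisfy RSC and RIP with an arbitrarily small constant, and yet
$\op\Dh\gtrsim\lambda\sqrt r$. Thus the operator norm bound implied
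by~\eqref{eq:NW} is the best that its hypotheses allow. The construction uses
observations of unequal leverage, a mechanism known to break universality for
elliptical designs~\cite{EK}. The lower bound concerns the
estimator~\eqref{eq:sdp}, and does not apply to two-stage procedures that split
the sample.

\subsection{Results for specific matrix classes}

In the following corollaries, $C_0$ is a sufficiently large constant depending
on $K$, and each conclusion holds with probability at least $1-Ce^{-d}$. They
follow by bounding $R$ and evaluating the right side of~\eqref{eq:two}.

\begin{corollary}[Exact low rank]\label{cor:exact}
Let $\Ts$ have rank $r\ge1$, and let $\lambda=C_0\nu\sqrt{d/N}>0$. Suppose that
$N\ge C_0rd$ in the model of Theorem~\ref{thm:ind}, or that $N\ge C_0r^{3/2}d$
in the model of Theorem~\ref{thm:iso}. Then
\[
\|\Th-\Ts\|_q\le6C_0\,\nu\,r^{1/q}\sqrt{d/N}\qquad\text{for all }q\in[1,\infty].
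\]
Moreover $\rank(\Th)\le r$, with equality if $\sigma_r(\Ts)>3\lambda/2$.
\end{corollary}

For square matrices with $2r\le p$ and Gaussian noise, this rate matches the
minimax lower bound of Xia~\cite{Xia} for every $q$; see also Ma and
Wu~\cite{MW}. The order $rd$ is necessary for any estimator. Indeed, if $k\le p$
and $N<rp$, then the kernel of $\X$ contains a nonzero matrix supported on $r$
rows.

\begin{corollary}[Near low rank]\label{cor:near}
In the model of Theorem~\ref{thm:ind}, suppose that
$\sum_j\sigma_j(\Ts)^q\le R_q$ for some $q\in(0,2]$. If
$\lambda\ge C_0\nu\sqrt{d/N}$ and $N\ge C_0(1+R_q\lambda^{-q})d$, then
\[
\|\Th-\Ts\|_u\le6R_q^{1/u}\lambda^{1-q/u}\qquad
\text{for all }u\in[\max\{q,1\},\infty].
\]
\end{corollary}

For $u=2$ and $q\le1$, this is the rate in Corollary~2 of~\cite{NW}. Our last
consequence requires nothing of $\Ts$.

\begin{corollary}[Arbitrary matrices]
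In the model of Theorem~\ref{thm:ind}, let $r\ge1$ and $N\ge C_0rd$. Then
$\op{\Th-\Ts}\le3\lambda/2$ for any fixed $\lambda>0$ such that
\[
\lambda\ge C_0\nu\sqrt{d/N}+\Big(\frac1r\sum_{j>r}\sigma_j(\Ts)^2\Big)^{1/2}.
\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

After proving Proposition~\ref{prop:det}, we reduce both upper bounds to the
study of one scalar statistic in a strongly convex problem. For each theorem we
then bound the fluctuations and the mean of that statistic.

\subsection{Proof of Proposition~\ref{prop:det}}

Write $\sigma_j=\sigma_j(\Ts)$, $c_j=\min\{\sigma_j,\lambda\}$ and
$m=\#\{j:\sigma_j>\lambda/2\}$. By~\eqref{eq:svt} and Weyl's inequality,
$\sigma_j(\Th)\le(\sigma_j-\lambda/2)_+$ and $\op\Dh\le3\lambda/2$. Hence
$\rank(\Th)\le m$ and $\sigma_j-\sigma_j(\Th)\ge c_j/2$. The lower bound
in~\eqref{eq:two} follows from Mirsky's inequality~\cite{Bhatia}.

For $j\le2m$ we have $\sigma_j(\Dh)\le3\lambda/2\le3c_{\lceil j/2\rceil}$. For
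$j>2m$ we have
$\sigma_j(\Dh)\le\sigma_{j-m}=c_{j-m}\le c_{\lceil j/2\rceil}$. Therefore
$\sum_{j\le l}\sigma_j(\Dh)\le6\sum_{j\le l}c_j$ for every $l$, and the Ky Fan
dominance theorem~\cite{Bhatia} gives the upper bound. \qed

\subsection{Reductions common to Theorems~\ref{thm:ind} and~\ref{thm:iso}}

By scaling we take $\lambda=1$. In Theorem~\ref{thm:ind} we condition on $\eps$.
Put
\[
\sigma^2=\nu^2+R,\qquad h=\frac{Rd}N,\qquad \tau=\gamma^{1/4},\qquad
\theta=\frac d{\sqrt\gamma},\qquad s=\lceil2\cdot10^4R\rceil .
\]
Then $\gamma=\sigma^2d/N$, $h\le\gamma$ and $\beta=h\sqrt R$. We take $\gamma_0$
as small as needed without further comment. Write $\Ts=\Theta_>+\Theta_<$, where
$\Theta_>$ carries the singular values exceeding $1/4$. Then
$\rank(\Theta_>)\le16R$, $\op{\Theta_<}\le1/4$ and $\fro{\Theta_<}^2\le R$.

\paragraph{Regular problems:}
Let $\cK=\{\Delta:\op\Delta\le2\}$ for Theorem~\ref{thm:ind}, and
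$\cK=\R^{k\times p}$ for Theorem~\ref{thm:iso}. Consider
\begin{equation}\label{eq:P}
\min_{\Delta\in\cK}\Big\{\frac1{2N}|\eps-\X(\Delta)|^2+\nuc{\Ts+\Delta}
-\ip W\Delta\Big\}.
\end{equation}
Call the triple $(\X,\eps,W)$ \emph{regular} if
\begin{itemize}
\item[(R1)] $|\ip B{(\Sh-I)B'}|\le\frac18\fro B\fro{B'}$ whenever $B,B'$ have
rank at most $s$, and
\item[(R2)] $G_0:=\X^*(\eps+\X(\Theta_<))/N+W$ satisfies $\op{G_0}\le1/2$.
\end{itemize}

\begin{lemma}\label{lem:reg}
For either choice of $\cK$, a regular problem~\eqref{eq:P} has a unique solution
$\Delta$. It belongs to
\[
\cS:=\{\Delta\in\cK:\ \fro\Delta\le35\sqrt R,\ \rank(\Ts+\Delta)\le s/2\}.
\]
Moreover, $H=\Delta+\Theta_<$ satisfies $\nuc H/\sqrt s\le\fro H\le34\sqrt R$
and $|\X(H)|\le C\sqrt{NR}$.
\end{lemma}

See Appendix~\ref{app:reg} for the proof. For Theorem~\ref{thm:ind}, let $S$
index the $d$ largest values of $|\eps_i|$, so that
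\begin{equation}\label{eq:l4}
\sum_{i\notin S}\eps_i^4\le N^2\nu^4/d .
\end{equation}
For Theorem~\ref{thm:iso}, let $S=\emptyset$. Divide the remaining indices into
two blocks $J_1,J_2$, each of size at least $0.4N$. Let $\Lambda\ge20$ be the
absolute constant from Lemma~\ref{lem:row} in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:event}
With probability at least $1-e^{-\Lambda d}$, the following properties (A1) and
(A2) hold, and so does (A3) if $N\le d^5$.
\begin{itemize}
\item[(A1)] For $I\in\{J_1,J_2,\{1,\dots,N\}\}$ and all $B,B'$ of rank at most
$s$,
\[
\Big|\frac1N\sum_{i\in I}\big(\ip{X_i}B\ip{X_i}{B'}-\ip B{B'}\big)\Big|
\le C\sqrt h\,\fro B\fro{B'} .
\]
\item[(A2)] $\op{\X^*(\eps)/N+(\Sh-I)\Theta_<}\le C\sqrt\gamma$, and
$|\eps|+|\X(\Theta_<)|\le C\sigma\sqrt N$.
\item[(A3)] $\max_i\op{X_i}\le C\sqrt d$, and $\sum_{i\in S}\ip{X_i}A^2\le Cd$
for all rank-one $A$ with $\fro A=1$.
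\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:event}. Call this event $\cA$. On $\cA$, the
triple $(\X,\eps,0)$ is regular, with $\op{G_0}\le1/4+C\sqrt\gamma$.

If $N>d^5$, then both theorems already follow. Indeed, apply
Lemma~\ref{lem:reg} with $\cK=\R^{k\times p}$, and write
$\Xi=(I-\Sh)H+\X^*(\eps)/N+(\Sh-I)\Theta_<$. By (A1) and the block
decomposition~\eqref{eq:blocks} of $H$, the first term has operator norm at most
$C\sqrt{hR}$. Since $R\le d$, this is at most $C(d/N)^{1/4}\le C\tau$. The rest
is bounded by (A2).

From now on $N\le d^5$. Then $\gamma\ge h\ge d^{-4}$, and all parameters are
polynomially bounded in $d$. A variable with second moment at most $Cd^C$
contributes at most $Cd^{-20}$ to an expectation over an event of probability
$Ce^{-5d}$. We call such contributions \emph{negligible}. This allows us to use
bounds that hold on $\cA$ inside expectations.

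\paragraph{Reduction to one direction and one block:}
Let $\Dh$ now denote the solution of~\eqref{eq:P} with $W=0$. Let
$\widehat r=\eps-\X(\Dh)$ and $\Xi=\Dh+\X^*(\widehat r)/N$. Fix a rank-one
matrix $A$ with $\fro A=1$, and put $\xi_i=\ip{X_i}A$. Then
\[
\ip A\Xi=T_{J_1}+T_{J_2}+T_S,\qquad
T_I:=\frac1N\sum_{i\in I}\big(\ip A\Dh+\widehat r_i\xi_i\big).
\]
On $\cA$ we have $|\widehat r|\le C\sigma\sqrt N$, so (A3) gives
$|T_S|\le C\sqrt\gamma$. We will prove that for $J\in\{J_1,J_2\}$, outside an
event of probability $Ce^{-5d}$,
\begin{equation}\label{eq:goal}
|T_J|\le C\tau\quad\text{(Theorem~\ref{thm:ind})},\qquad
|T_J|\le C(\tau+\beta)\quad\text{(Theorem~\ref{thm:iso})}.
\end{equation}
There is a set of at most $9^d$ such matrices $A$ for which
$\op\Xi\le2\max_A\ip A\Xi$~\cite[Section 4.4]{Ver}. A union bound then gives the
stated bounds on $\op\Xi$. Theorem~\ref{thm:iso} follows, because
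$\op\Dh\le1+\op\Xi$ by~\eqref{eq:svt}.

For Theorem~\ref{thm:ind} we must also remove the constraint. By optimality,
$\Dh$ minimizes $\frac12\fro{\Delta-\Xi}^2+\nuc{\Ts+\Delta}$ over $\cK$. The
unconstrained minimizer is $\Xi-[\Ts+\Xi]_1$, which lies in $\cK$ when
$\op\Xi\le1$, and so equals $\Dh$. Thus~\eqref{eq:svt} holds and $\Ts+\Dh$
solves~\eqref{eq:sdp}. The solution is unique by Lemma~\ref{lem:reg}.

\paragraph{A strongly convex surrogate:}
Fix $J$, let $n=|J|$, and condition on $(X_i,\eps_i)_{i\notin J}$. By Markov's
inequality, after discarding an event of probability $e^{-\Lambda d/2}$, we may
assume that $\cA^c$ has conditional probability at most $e^{-\Lambda d/2}$. All
probabilities below are conditional in this sense. On $\cK$, define
\[
Q(\Delta)=\frac1{2N}\sum_{i\notin J}(\eps_i-\ip{X_i}\Delta)^2+\nuc{\Ts+\Delta},
\]
and let $Q=+\infty$ elsewhere. Let $\widetilde Q$ be the supremum of all
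functions $a+\ip V\Delta+\frac18\fro\Delta^2$ that lie below $Q$ on $\cS$. This
function is closed and $\frac14$-strongly convex. Its domain is the convex hull
of the compact set $\cS$.

Suppose that $\Delta_0\in\cS$ and $V\in\partial Q(\Delta_0)$. By (A1) for the
other block,
\[
Q(\Delta)\ge Q(\Delta_0)+\ip V{\Delta-\Delta_0}+\tfrac18\fro{\Delta-\Delta_0}^2
\qquad\text{for all }\Delta\in\cS .
\]
The right side is one of the functions defining $\widetilde Q$, and it touches
$Q$ at $\Delta_0$. Hence
\begin{equation}\label{eq:sub}
\partial Q(\Delta_0)\subseteq\partial\widetilde Q(\Delta_0)
\qquad\text{for all }\Delta_0\in\cS .
\end{equation}

Let $M^2=c_0N^2/(8\theta)$, with $c_0$ from Lemma~\ref{lem:entry} in
Appendix~\ref{app:conc}. For $\eta\in\{0,\tau\}$ and $w\in[-M,M]^J$, define
\[
L_\eta(\Delta,w)=\frac1N\sum_{i\in J}
\Big\{w_i\big(\eps_i-\ip{X_i}{\Delta-\eta A}\big)-\frac{w_i^2}2\Big\}
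+\widetilde Q(\Delta)+\frac{\eta n}N\ip A\Delta .
\]
Maximizing over $w$ produces a Huber loss with threshold $M$. Let
$(\Delta_\eta,w_\eta)$ be the unique saddle point, let $F_\eta$ be its value,
and set
\[
B_\eta=\Delta_\eta-\eta A,\qquad f=F_\tau-F_0,\qquad
T=\frac1N\sum_{i\in J}\big(\ip A{B_0}+w_{0,i}\xi_i\big),\qquad
\omega=1+\frac1N\sum_{i\in J}\xi_i^2 .
\]
For all data, $\fro{B_\eta}\le36\sqrt R$. In Theorem~\ref{thm:ind}, also
$\op{B_\eta}\le2+\eta$. We have $\E\omega\le2$, and $\omega\le3$ under (A1).

A superscript $(i)$ means that $(X_i,\eps_i)$ has been replaced by $(0,0)$. Put
\[
z_{\eta,i}=\ip{X_i}{B_\eta^{(i)}},\qquad u_{\eta,i}=\eps_i-z_{\eta,i},\qquad
\phi_{\eta,i}=u_{\eta,i}-w_{\eta,i},\qquad D_{\eta,i}=B_\eta-B_\eta^{(i)} .
\]
We index the $kp$ entries of a matrix by a single letter $j$.

\begin{lemma}\label{lem:saddle}
The following hold for all data in the block $J$.
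\begin{itemize}
\item[(a)] $|f-\tau T|\le C\tau^2\omega$, and
$\fro{B_\tau-B_0}^2+|w_\tau-w_0|^2/N\le C\tau^2\omega$.
\item[(b)] As a function of $(\eps_i)_{i\in J}$, the value $F_\eta$ is convex
with gradient $w_\eta/N$. The vector $w_\eta$ is $1$-Lipschitz, and $B_\eta$ is
Lipschitz.
\item[(c)] Adding $x$ to the entry $X_{ij}$ changes $F_\eta$ by
$-xw_{\eta,i}B_{\eta,j}/N$, up to an error of at most
$x^2\{B_{\eta,j}^2/(2N)+2w_{\eta,i}^2/N^2\}$.
\item[(d)] $0\le N(F_\eta-F_\eta^{(i)})\le u_{\eta,i}^2/2$, and
$|w_{\eta,i}|\le|u_{\eta,i}|$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $L_\eta$ is $\frac14$-strongly convex in $\Delta$ and
$\frac1N$-strongly concave in $w$. Adding $\ip V\Delta+\ip vw/N$ to it therefore
moves the saddle point by $(\delta\Delta,\delta w)$, where
\[
\tfrac14\fro{\delta\Delta}^2+|\delta w|^2/N\le-\ip V{\delta\Delta}+\ip v{\delta w}/N .
\]
This gives the second part of (a) and the Lipschitz bounds in (b).

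To bound a perturbed value from above, freeze $\Delta$ at the old saddle point
and maximize over $w$. To bound it from below, freeze $w$ and minimize over
$\Delta$. This gives $-2\tau^2\le f-\tau T\le\tau^2\omega/2$. Applied to the
perturbation $-xw_i(\Delta-\eta A)_j/N$ it gives (c), and applied to a change in
$\eps$ it gives the gradient in (b). Convexity holds because the Huber objective
is jointly convex in $(\Delta,\eps)$.

The first part of (d) holds because the Huber loss at $u$ lies in $[0,u^2/2]$.
For the second, drop the subscripts, and let $q$ be the Huber objective without
observation $i$, as a function of $B$. It is $\frac14$-strongly convex, and
\begin{equation}\label{eq:q}
0\in\partial q(B^{(i)}),\qquad wX_i/N\in\partial q(B).
\end{equation}
Hence $w\ip{X_i}D\ge0$. Since $w$ is the truncation of $u-\ip{X_i}D$ to
$[-M,M]$, we get $w^2\le w(u-\ip{X_i}D)\le wu$.
\end{proof}

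Call $(x,v)$ an \emph{admissible} replacement for $(X_i,\eps_i)$ if
$|v|\le|\eps_i|+1$, and $x$ is either zero or is obtained from $X_i$ by
multiplying one entry by a number in $[0,1]$.

\begin{lemma}\label{lem:lev}
On $\cA$ we have $T=T_J$. Moreover, fix $i\in J$ and $\eta\in\{0,\tau\}$, and
drop these subscripts. On $\cA$, for every admissible replacement,
\begin{equation}\label{eq:lev1}
\fro D\le C\sqrt{h/N}\,|w|,\qquad|\phi|\le Ch|w|,\qquad
0\le u^2/2-N(F-F^{(i)})\le Chu^2 .
\end{equation}
If $\delta$ denotes the difference between two admissible replacements, and $w$
refers to either of them, then
\begin{equation}\label{eq:lev2}
\fro{\delta D}\le C\big(\sqrt{h/N}\,|\delta u|+|w|\fro{\delta x}/N\big),\qquad
|\delta\phi|\le C\big(h|\delta u|+\sqrt{h/N}\,|w|\fro{\delta x}\big).
\end{equation}
\end{lemma}

\begin{proof}
The surrogate corresponds to problem~\eqref{eq:P} with $W=-\eta nA/N$ and with
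$\eta\xi_l$ added to $\eps_l$ for $l\in J$. These changes move $G_0$ by at most
$C\tau$ in operator norm. By (A2) and (A3), an admissible replacement moves
$G_0$ by at most $C\sqrt d\,\sigma\sqrt N/N=C\sqrt\gamma$. It changes the
constant in (R1) by at most $Csd/N\le Ch$.

All these problems are therefore regular, with room to spare. By
Lemma~\ref{lem:reg}, their solutions lie in $\cS$, and their residual vectors
have squared length at most $C\sigma^2N=C\gamma N^2/d<M^2$.
By~\eqref{eq:sub}, each solution and its residuals form the saddle point of the
corresponding surrogate. In particular $T=T_J$.

It also follows that $\phi=\ip xD$, and that $D$ and $\delta D$ have rank at
most $s$. For any matrix $V$ of rank at most $s$,
\[
|\ip xV|\le\op x\sqrt s\,\fro V\le C\sqrt{hN}\,\fro V .
\]
By~\eqref{eq:q}, $\fro D^2/4\le w\ip xD/N$, which gives the first two bounds
in~\eqref{eq:lev1}. The third follows from
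$N(F-F^{(i)})\ge w^2/2=(u-\phi)^2/2$.

For two replacements $(x,v)$ and $(x',v')$, the inclusion~\eqref{eq:q} gives
\[
\tfrac N4\fro{\delta D}^2\le\delta w\,\ip{x'}{\delta D}+w\ip{\delta x}{\delta D}.
\]
Substitute $\delta w=\delta u-\delta\phi$ and
$\delta\phi=\ip{x'}{\delta D}+\ip{\delta x}D$, and discard the term
$-\ip{x'}{\delta D}^2$. Together with the bound on $\fro D$, this gives the
first bound in~\eqref{eq:lev2}. The formula for $\delta\phi$ then gives the
second.
\end{proof}

Finally, $B_0^{(i)}$ is independent of $(X_i,\eps_i)$, so isotropy gives
$\E[u_{0,i}\xi_i]=-\E\ip A{B_0^{(i)}}$. Therefore
$\E T=N^{-1}\sum_{i\in J}\E[\ip A{D_{0,i}}-\xi_i\phi_{0,i}]$.
By~\eqref{eq:lev1}, the first terms contribute at most
$C\sigma\sqrt{h/N}\le C\gamma$. We conclude that
\begin{equation}\label{eq:mean}
|\E T|\le C\gamma+\Big|\frac1N\sum_{i\in J}\E[\xi_i\phi_{0,i}]\Big| .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ind}}

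\paragraph{Fluctuations:}
For $|t|\le\theta$, let $\Prob_t$ be the law with density $e^{tf}/\E e^{tf}$,
and let $\E_t$ be its expectation. We first bound moments under $\Prob_t$. Given
the other observations, the density of $X_i$ under $\Prob_t$ is proportional to
$e^{t(f-f^{(i)})}$. By Lemma~\ref{lem:saddle}(d),
\[
|t(f-f^{(i)})|\le Y:=\frac\theta N\big(2\eps_i^2+z_{0,i}^2+z_{\tau,i}^2\big).
\]
Note that $\theta\sigma^2/N=\sqrt\gamma$ is small. Let $V$ be a function of the
other observations with $\fro V\le1$. Conditionally on them, Jensen's inequality
for the normalizing constant and~\eqref{eq:iso} give
\[
\E_te^{c\ip{X_i}V^2}\le e^{\E Y}\,\E e^{Y+c\ip{X_i}V^2}\le Ce^{4\theta\eps_i^2/N}.
\]
Since $y\mapsto\log^2(ey)$ is concave on $[1,\infty)$, it follows that
$\E_t\ip{X_i}V^4\le C(1+\theta\eps_i^2/N)^2$. Apply this to $A$ and to
$B_\eta^{(i)}/(36\sqrt R)$, and use Lemma~\ref{lem:saddle}(d) and Minkowski's
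inequality. We obtain
\begin{equation}\label{eq:mom}
\E_tw_{\eta,i}^4\le C(\eps_i^4+R^2),\qquad\E_t\omega^2\le C,\qquad
\E_t(|w_\eta|^2/N)^2\le C\sigma^4 .
\end{equation}

By Lemma~\ref{lem:saddle}(c), as a function of the single entry $X_{ij}$, the
variable $f$ agrees with its tangent line of slope $a_{ij}$ up to $b_{ij}$ times
the squared increment, where
\[
a_{ij}=\frac{w_{0,i}B_{0,j}-w_{\tau,i}B_{\tau,j}}N,\qquad
b_{ij}=\sum_{\eta\in\{0,\tau\}}\Big(\frac{B_{\eta,j}^2}{2N}+\frac{2w_{\eta,i}^2}{N^2}\Big).
\]
Since $|B_{\eta,j}|\le3$, we have
$\theta b_{ij}\le9\theta/N+4\theta M^2/N^2\le c_0$. Lemma~\ref{lem:entry} and
the sub-additivity of entropy~\cite[Theorem 4.10]{BLM} thus yield
\[
\KL(\Prob_t\|\Prob)\le Ct^2\,\E_t\sum_{i\in J}\sum_j(a_{ij}^2+b_{ij}^2).
\]
By Lemma~\ref{lem:saddle}(a),
$\sum a_{ij}^2\le C\tau^2\omega(R+|w_0|^2/N)/N$. By~\eqref{eq:mom}, its
expectation is at most $C\sigma^2/N=C\gamma/d$. Next, use
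$\sum_jB_{\eta,j}^4\le CR$ and $kp\le d^2$, together with~\eqref{eq:l4}
and~\eqref{eq:mom}:
\[
\E_t\sum b_{ij}^2\le C\Big\{\frac RN+\frac{d^2}{N^4}
\Big(\frac{N^2\nu^4}d+NR^2\Big)\Big\}\le\frac{C\gamma}d .
\]
Hence $\KL(\Prob_t\|\Prob)\le Ct^2\gamma/d$ for $|t|\le\theta$. Herbst's
argument~\cite{BLM} gives $\log\E e^{t(f-\E f)}\le Ct^2\gamma/d$ on the same
range. Taking $t=\pm\theta$, we find that $|f-\E f|\le C\sqrt\gamma=C\tau^2$
with probability at least $1-2e^{-5d}$. By Lemma~\ref{lem:saddle}(a), outside an
event of probability $Ce^{-5d}$,
\begin{equation}\label{eq:fl1}
|T-\E T|\le C\tau .
\end{equation}

\paragraph{The mean:}
Fix $i\in J$, take $\eta=0$, and drop these subscripts. Write $B^0=B_0^{(i)}$.
Regard $u,w,\phi,D$ and $F$ as functions of the pair $(x,v)$ that replaces
$(X_i,\eps_i)$, and set $\Gamma=u^2/2-NF$. By parts (b) and (c) of
Lemma~\ref{lem:saddle},
\[
\partial_v\Gamma=\phi,\qquad\partial_j\Gamma=-\phi B_j^0+wD_j ,
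\]
where $\partial_j$ is the derivative in $x_j$. Define
\[
\Psi(x)=\Gamma(x,\eps_i+1)-\Gamma(x,\eps_i)=\int_0^1\phi(x,\eps_i+v)\,dv .
\]
By~\eqref{eq:lev2}, $|\Psi(X_i)-\phi(X_i,\eps_i)|\le Ch$ on $\cA$. It therefore
suffices to bound $\E[\xi_i\Psi(X_i)]=\sum_jA_j\E[X_{ij}\Psi(X_i)]$.

Let $X_i^j$ be $X_i$ with entry $j$ set to zero. For $x$ on the segment between
$X_i^j$ and $X_i$, and for $v\in[\eps_i,\eps_i+1]$, we have
\[
|w|\le U_j:=|u(X_i,\eps_i)|+1+2|X_{ij}| .
\]
Along this segment, $\delta u=-B_j^0\,\delta x_j$ and
$\delta w=\delta u-\delta\phi$. Apply~\eqref{eq:lev1} and~\eqref{eq:lev2} to the
formula for $\partial_j\Gamma$. On $\cA$, they show that $\partial_j\Psi$ is
Lipschitz along the segment with constant
\[
C\big\{h(B_j^0)^2+\sqrt{h/N}\,U_j|B_j^0|+U_j^2/N\big\}
\le C\big\{h(B_j^0)^2+U_j^2/N\big\}.
\]
The entry $X_{ij}$ is centered, has variance one, and is independent of $X_i^j$
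and of the other observations. Hence
\begin{align*}
\E[X_{ij}\Psi(X_i)]-\E\,\partial_j\Psi(X_i)
={}&\E\big[X_{ij}\{\Psi(X_i)-\Psi(X_i^j)-X_{ij}\partial_j\Psi(X_i^j)\}\big]\\
&+\E\big[\partial_j\Psi(X_i^j)-\partial_j\Psi(X_i)\big].
\end{align*}
By Taylor's formula, this is at most $C\{h\,\E(B_j^0)^2+(\eps_i^2+R)/N\}$ in
absolute value.

We now sum over $j$, using that $A=ab^T$ has rank one, with $|a|=|b|=1$. Every
row and column of $B^0$ has length at most $\op{B^0}\le2$. Therefore
\[
\sum_j|A_j|(B_j^0)^2\le\sum_{l,m}\frac{a_l^2+b_m^2}2\,(B_{lm}^0)^2\le4,
\qquad\sum_j|A_j|\le d .
\]
It follows that
\[
\big|\E[\xi_i\Psi(X_i)]-\E\ip A{\nabla\Psi(X_i)}\big|\le C\{h+d(\eps_i^2+R)/N\}.
\]
Finally, $\ip A{\nabla\Psi(X_i)}$ is the increment of
$-\phi\ip A{B^0}+w\ip AD$ as $v$ goes from $\eps_i$ to $\eps_i+1$. By
Lemma~\ref{lem:lev} and $|\ip A{B^0}|\le2$, its absolute value on $\cA$ is at
most $C\{h+(|u|+1)\sqrt{h/N}\}$.

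Averaging these bounds over $i$ and using~\eqref{eq:mean}, we get
$|\E T|\le C\gamma$. With~\eqref{eq:fl1}, this proves~\eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:iso}}

Let $\E_\eps$ denote expectation over $(\eps_i)_{i\in J}$. For $\nu>0$, let
$\varphi_\nu$ be the $N(0,\nu^2)$ density, and define
\[
\mu(v)=\operatorname{sign}(v)\,\Prob(\eps_1>|v|)/\varphi_\nu(v).
\]
This function is odd, and $|\mu|\le2\nu$. By Fubini's theorem, for bounded $g$,
\begin{equation}\label{eq:mills}
\E\int_0^{\eps_i}g(v)\,dv=\E[\mu(\eps_i)g(\eps_i)].
\end{equation}
If $\nu=0$, the terms involving $\mu$ below are absent.

\paragraph{Fluctuations:}
Let $G=\E_\eps f$ and $G_i=\E_\eps f^{(i)}$. Call the design $(X_i)_{i\in J}$
\emph{good} if, given it, $\cA^c$ has probability at most $e^{-\Lambda d/4}$.
The design is good with probability at least $1-e^{-\Lambda d/4}$, and a good
design satisfies (A1) and (A3). For a good design, Lemma~\ref{lem:saddle} shows
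that $f$ is $C\tau/\sqrt N$-Lipschitz in the noise. By Gaussian concentration,
\begin{equation}\label{eq:fG}
|f-G|\le C\tau\sqrt\gamma
\end{equation}
with probability at least $1-2e^{-5d}$.

Next we compare $G$ with $G_i$. Let $\ell_i$ be the value of $N(f-f^{(i)})$ when
$\eps_i$ is set to zero. By Lemma~\ref{lem:saddle}(b) and~\eqref{eq:mills},
\[
N(G-G_i)=\alpha_i+\E_\eps\ell_i,\qquad
\alpha_i:=\E_\eps\big[\mu(\eps_i)(w_{\tau,i}-w_{0,i})\big].
\]
For a good design, Lemma~\ref{lem:saddle}(a) gives
$\sum_i\alpha_i^2\le C\nu^2\tau^2N$. Put
\[
\zeta_i=|z_{\tau,i}-z_{0,i}|+h(|z_{0,i}|+|z_{\tau,i}|).
\]
On $\cA$, the bounds~\eqref{eq:lev1} give
\[
|w_{\tau,i}-w_{0,i}|\le C(h|\eps_i|+\zeta_i),\qquad
|\ell_i|\le C(|z_{0,i}|+|z_{\tau,i}|)\,\zeta_i .
\]
Consequently, for a good design, $|G-G_i|\le a_i+b_i$, where
\begin{align*}
Na_i&=\min\{|\alpha_i|,\,Ch\nu^2\},\\
Nb_i&=C\,\mathbf 1\{\omega^{(i)}\le3\}\,
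\E_\eps\big[(\nu+|z_{0,i}|+|z_{\tau,i}|)\zeta_i\big]+Cd^{-20}.
\end{align*}
The last term accounts for the negligible contribution of $\cA^c$.

The matrices $B_\eta^{(i)}$ do not depend on $X_i$ and have Frobenius norm at
most $36\sqrt R$. When $\omega^{(i)}\le3$, their difference has Frobenius norm at
most $C\tau$. By~\eqref{eq:iso} and convexity of the norm, given the other
design matrices, $\|Nb_i\|_{\psi_1}\le C\sigma(\tau+\beta)$. Also
$a_i\le Ch\gamma/d\le C\beta\sqrt\gamma/d$. Thus Lemma~\ref{lem:row} applies
with
\[
v=C\sigma^2(\tau+\beta)^2/N=C\gamma(\tau+\beta)^2/d .
\]
It shows that $G$ is within $C\sqrt\gamma(\tau+\beta)$ of its median $m$, with
probability at least $1-2e^{-5d}$.

Combining this with~\eqref{eq:fG} and Lemma~\ref{lem:saddle}(a), we obtain
$|T-m/\tau|\le C(\tau+\beta)$ outside an event of probability $Ce^{-5d}$. That
event contributes negligibly to $\E(T-m/\tau)$. Hence, outside it,
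\begin{equation}\label{eq:fl2}
|T-\E T|\le C(\tau+\beta).
\end{equation}

\paragraph{The mean:}
Take $\eta=0$. By Lemma~\ref{lem:saddle}(b), the matrix
$\mathcal H=I-\partial w_0/\partial\eps$ exists almost everywhere, is symmetric,
and has eigenvalues in $[0,1]$. Its diagonal entries are
$\mathcal H_{ii}=\partial\phi_{0,i}/\partial\eps_i$, and they are at most $Ch$
on $\cA$ by~\eqref{eq:lev2}. When $\eps_i$ is set to zero, \eqref{eq:lev1} gives
$|\phi_{0,i}|\le Ch|z_{0,i}|$. Hence~\eqref{eq:mean} and~\eqref{eq:mills} imply
\[
|\E T|\le C\gamma+Ch\sqrt R
+\Big|\E\,\frac1N\sum_{i\in J}\xi_i\mu(\eps_i)\mathcal H_{ii}\Big| .
\]
Bounding the last sum term by term would give $h\nu$, and would lead back to the
sample size $R^2d$. We gain a factor $\sqrt h$ by treating the sum as a trace.

Let $g_i=\xi_i\mu(\eps_i)\mathbf 1\{|\xi_i|\le h^{-1/2}\}$. Since
$\E[|\xi_i|\mathbf 1\{|\xi_i|>h^{-1/2}\}]\le\sqrt h$, replacing
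$\xi_i\mu(\eps_i)$ by $g_i$ costs at most $C\nu h^{3/2}$, plus a negligible
term.

On $\cA$, the problem remains regular under small changes of $\eps$. Thus
locally $\eps_i-w_{0,i}=\ip{X_i}{B_0}$ and $B_0\in\cS$. The range $\mathcal V$
of $\partial B_0/\partial\eps$ is therefore a linear space of matrices of rank
at most $s$. For a standard Gaussian matrix $Z$,
\[
\dim\mathcal V=\E\fro{\Pi_{\mathcal V}Z}^2\le s\,\E\op Z^2\le Csd .
\]
So $\mathcal H$ has at most $Csd$ nonzero eigenvalues. Each corresponding unit
eigenvector has the form $(\ip{X_i}V)_{i\in J}$ with $V\in\mathcal V$, and
$\fro V^2\le4/N$ by (A1). The spectral decomposition of $\mathcal H$ then gives
\[
\Big|\frac1N\sum_{i\in J}g_i\mathcal H_{ii}\Big|\le Ch\,Y,\qquad
Y:=\sup_{V,V'}\Big|\frac1N\sum_{i\in J}g_i\ip{X_i}V\ip{X_i}{V'}\Big| ,
\]
where $V,V'$ range over matrices of rank at most $s$ and unit Frobenius norm.

For fixed $V,V'$, the summands are independent. They are centered because $\mu$
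is odd and the noise is independent of the design. Their absolute moments of
order $l\ge2$ are at most $l!\,(C\nu)^lh^{-(l-2)/2}$. By Bernstein's
inequality~\cite[Theorem 2.10]{BLM}, the normalized sum exceeds
$C\nu\{\sqrt{t/N}+t/(N\sqrt h)\}$ with probability at most $2e^{-t}$. A union
bound over the net~\eqref{eq:net}, followed by integration in $t$, gives
$\E Y\le C\nu\sqrt h$.

Since $\nu h^{3/2}=\beta\nu\sqrt{d/N}\le\beta$, we conclude that
$|\E T|\le C(\gamma+\beta)$. With~\eqref{eq:fl2}, this
proves~\eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:low}}

Take $\lambda=1$ and $\sigma^2=\nu^2+r$. Let $P=\sum_{j\le r}e_je_j^T$ and
$A=e_1e_2^T$, and define the orthonormal pair $a_\pm=(P/\sqrt r\pm A)/\sqrt2$.
Each $X_i$ is, with probability $1/2$ each, of one of the two types
\[
X_i=\sqrt2\,(g_ia_++X_i')\qquad\text{or}\qquad X_i=\sqrt2\,g_ia_- .
\]
Here $g_i\sim N(0,1)$, and $X_i'$ is an independent standard Gaussian element of
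$\{a_+,a_-\}^\perp$. This design satisfies~\eqref{eq:iso} with an absolute
constant $K$. We take $\Ts=tP$ and let $t\to\infty$.

\paragraph{The limiting optimality conditions:}
For $t\ge1$, the properties (A1) and (A2) do not depend on $t$. When they hold,
the errors $\Dh_t$ are bounded, by Lemma~\ref{lem:reg}. Let $\Delta$ be any
limit point. Along a subsequence, the subgradients
$Z_t=\X^*(\eps-\X(\Dh_t))/N$ converge to a matrix $Z$ with $\op Z\le1$.

Dividing $\ip{Z_t}{tP+\Dh_t}=\nuc{tP+\Dh_t}$ by $t$ shows that $\ip ZP=r$, and
so $Z\in\partial\nuc P$. This subdifferential consists of the matrices $P+Z''$
with $\op{Z''}\le1$ and $Z''$ supported on the lower right $(p-r)\times(p-r)$
block. It equals $\partial\nuc{tP}$, so monotonicity gives
\begin{equation}\label{eq:mono}
\ip{Z-Z'}\Delta\ge0\qquad\text{for all }Z'\in\partial\nuc P .
\end{equation}

Write $\Delta=\alpha_+a_++\alpha_-a_-+\Delta'$ with $\Delta'\perp a_\pm$. Let
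$g_\pm$ and $e_\pm$ collect the variables $g_i$ and $\eps_i/\sqrt2$ over the two
types. Let $\X'$ be the operator formed by the $X_i'$, and put
$w=\alpha_+g_+-e_++\X'(\Delta')$. Set $b=N\sqrt{r/8}$. The components of the
equation $Z=\X^*(\eps-\X(\Delta))/N$ are
\begin{equation}\label{eq:kkt}
\ip{g_-}{\alpha_-g_--e_-}=-b,\qquad\ip{g_+}w=-b,\qquad
\X'^*(w)=-\tfrac N2(Z-P).
\end{equation}
Let $\mathcal C=\{w':\ P-\frac2N\X'^*(w')\in\partial\nuc P\}$. This is a closed
convex set that contains $0$. By~\eqref{eq:mono} and~\eqref{eq:kkt},
$w\in\mathcal C$ and $\ip{\X'(\Delta')}{w'-w}\ge0$ for all $w'\in\mathcal C$.
In other words,
\[
w=\Pi_{\mathcal C}(\alpha_+g_+-e_+).
\]
The matrices that vanish on the lower right block and are orthogonal to $a_\pm$
form a space of dimension $m=r(2p-r)-2\ge rp/2$. The set $\mathcal C$ lies in
the orthogonal complement $\mathcal L$ of the image of this space under $\X'$.

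\paragraph{Comparison of the two coefficients:}
All the estimates below hold together with probability at least $0.9$, if the
constants are large enough. Each type occurs $N/2+O(\sqrt N)$ times, so
$\dim\mathcal L\le N/2-m+C\sqrt N$. The first equation in~\eqref{eq:kkt} gives
\[
\alpha_-\ge-2b/N-C\sigma/\sqrt N .
\]

Set $\alpha_0=-b/(N/2-m)+C'\sigma/\sqrt N$. For a fixed $C'$ and small
$\gamma_1$, we have $m\le N/4$ and $-C\sqrt r\le\alpha_0<0$. Condition on the
types and on $\X'$. The vector $y_0=\alpha_0g_+-e_+$ has i.i.d.\ Gaussian
entries of variance $\rho^2=\alpha_0^2+\nu^2/2\le C\sigma^2$. We can write
$g_+=(\alpha_0/\rho^2)y_0+g'$, where $g'$ is independent of $y_0$ and has
i.i.d.\ centered Gaussian entries of variance at most one.

Since $0\in\mathcal C\subseteq\mathcal L$, we have
$|\Pi_{\mathcal C}y_0|\le|\Pi_{\mathcal L}y_0|$ and
$\ip{y_0}{\Pi_{\mathcal C}y_0}\le|\Pi_{\mathcal L}y_0|^2$. Chebyshev's
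inequality therefore gives
\[
\ip{g_+}{\Pi_{\mathcal C}y_0}
\ge\alpha_0\frac{|\Pi_{\mathcal L}y_0|^2}{\rho^2}-|\ip{g'}{\Pi_{\mathcal C}y_0}|
\ge\alpha_0(N/2-m)-C\sigma\sqrt N .
\]
The right side exceeds $-b$ when $C'$ is large. The function
$\alpha\mapsto\ip{g_+}{\Pi_{\mathcal C}(\alpha g_+-e_+)}$ is non-decreasing and
equals $-b$ at $\alpha_+$. Hence $\alpha_+<\alpha_0$, and
\[
\op\Delta\ge-\ip A\Delta=\frac{\alpha_--\alpha_+}{\sqrt2}
\ge\frac{4bm}{\sqrt2\,N^2}-\frac{C\sigma}{\sqrt N}
\ge\frac{r^{3/2}p}{2N}-C\sqrt{\gamma_1}\ge\frac{r^{3/2}p}{3N}.
\]
Thus $\liminf_t\op{\Dh_t}\ge r^{3/2}p/(3N)$ with probability greater than $0.8$.
By Fatou's lemma, the theorem holds for all sufficiently large $t$. \qed

\section{Discussion}

We have shown that the nuclear norm estimator behaves like singular value
soft-thresholding in a denoising problem, in every unitarily invariant norm.
This happens at sample size $rd$ for independent entries, and at sample size
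$r^{3/2}d$ for general isotropic sub-Gaussian designs. Both orders are sharp,
and the difference between them is caused by variation in the leverage of the
observations.

Some questions remain open. Our proof of Theorem~\ref{thm:iso} uses the density
of the noise through~\eqref{eq:mills}, and we have not extended it to all
centered sub-Gaussian noise. We have not treated heavy-tailed designs, or
structured ones such as Pauli and rank-one measurements. We have also made no
attempt to optimize the constants or the exponent in $\gamma^{1/4}$.

\appendix

\section{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

The error bound follows the cone argument of~\cite{NW}, and the rank bound uses
a counting argument as in~\cite{BRT,McRae}. Splitting the singular values of a
matrix $H$ into consecutive groups of size $s$ gives~\cite{RFP}
\begin{equation}\label{eq:blocks}
H=\sum_lH_l,\qquad\rank(H_l)\le s,\qquad\sum_l\fro{H_l}\le\fro H+\nuc H/\sqrt s .
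\end{equation}

Let $\Delta$ be a solution, and let $H=\Delta+\Theta_<$. Write $H=H'+H''$, where
$H''$ is the projection of $H$ onto the matrices whose row and column spaces are
orthogonal to those of $\Theta_>$. Then $\rank(H')\le32R$ and
$\nuc{\Theta_>+H}\ge\nuc{\Theta_>}+\nuc{H''}-\nuc{H'}$. Comparing $\Delta$ with
the feasible point $-\Theta_<$ and using (R2), we get
\[
\frac{|\X(H)|^2}{2N}\le\tfrac32\nuc{H'}-\tfrac12\nuc{H''}.
\]
Hence $\nuc H\le4\sqrt{32R}\,\fro H\le\sqrt s\,\fro H$. By (R1)
and~\eqref{eq:blocks}, $|\X(H)|^2/N$ lies between $\frac12\fro H^2$ and
$\frac32\fro H^2$. It follows that $\fro H\le6\sqrt{32R}\le34\sqrt R$, and so
$\fro\Delta\le35\sqrt R$.

For $B$ of rank at most $s$ with $\fro B=1$, we have
$\ip B{\Sh H}\le\frac54\fro H\le43\sqrt R$. Thus $\Sh H$ has at most $86^2R$
singular values that are at least $1/2$. By (R2), $G_0-\Sh H$ has at most
$86^2R$ singular values that are at least $1$.

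The optimality condition reads $G_0-\Sh H=Z+Y$, where
$Z\in\partial\nuc{\Ts+\Delta}$ and $Y$ is normal to $\cK$ at $\Delta$. The rank
of $Y$ is at most the multiplicity of $2$ as a singular value of $\Delta$, which
is at most $35^2R/4$. The matrix $Z$ has at least $\rank(\Ts+\Delta)$ singular
values equal to one. Therefore
\[
\rank(\Ts+\Delta)\le(86^2+35^2/4)R\le s/2 .
\]
Any two solutions have the same fitted values, and their difference has rank at
most $s$. By (R1) they coincide. \qed

\section{Proof of Lemma~\ref{lem:event}}\label{app:event}

The matrices of rank at most $s$ and unit Frobenius norm have a $1/8$-net
$\mathcal N$ of cardinality at most $e^{Csd}$~\cite[Lemma 3.1]{CP}. A matrix of
rank at most $2s$ is a sum of two orthogonal matrices of rank at most $s$.
Hence, for every bilinear form $\mathcal B$,
\begin{equation}\label{eq:net}
\sup_{B,B'}|\mathcal B(B,B')|\le2\max_{B,B'\in\mathcal N}|\mathcal B(B,B')| ,
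\end{equation}
where the supremum is over such matrices. For fixed $B,B'$ of unit norm,
Bernstein's inequality bounds the average in (A1) by $C(\sqrt{t/N}+t/N)$ with
probability at least $1-2e^{-t}$. Taking $t=CRd\le N$ proves (A1).

For (A2), condition on $\eps$. In the Gaussian case, $|\eps|\le2\nu\sqrt N$
except with probability $e^{-cN}$. Fix a unit rank-one matrix $A$. The
sub-Gaussian tail bound for $\sum_i\eps_i\ip{X_i}A$, and Bernstein's inequality
for $\sum_i\ip{X_i}A\ip{X_i}{\Theta_<}$, give
\[
|\ip A{\X^*(\eps)/N+(\Sh-I)\Theta_<}|\le C\sigma\sqrt{t/N}
\]
with probability at least $1-4e^{-t}$, for $t\le N$. Take $t=Cd$ and apply the
union bound over $9^d$ matrices $A$. The bound on $|\X(\Theta_<)|$ is again
Bernstein's inequality.

The same net, applied to $\ip{X_i}A$ and to
$(\sum_{i\in S}\ip{X_i}A^2)^{1/2}$, proves (A3). The union bound over
$i\le N\le d^5$ is absorbed by the constant. \qed

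\section{Two concentration lemmas}\label{app:conc}

\begin{lemma}\label{lem:entry}
There is a constant $c_0>0$, depending only on $K$, with the following property.
Let $X$ be centered with $\|X\|_{\psi_2}\le K$. Suppose that
\[
|g(x')-g(x)-a(x)(x'-x)|\le b(x)(x'-x)^2,\qquad0\le b(x)\le c_0,
\qquad\text{for all }x,x'\in\R .
\]
Then the law $\Prob_g$ with density proportional to $e^{g(X)}$ satisfies
$\KL(\Prob_g\|\Prob)\le C\,\E_g[a(X)^2+b(X)^2]$.
\end{lemma}

\begin{proof}
Let $\kappa=\KL(\Prob_g\|\Prob)$, which is finite for small $c_0$, and let
$V=\E_g[a^2+b^2]$. The entropy inequality
$t\,\E_gY\le\kappa+\log\E e^{tY}$ gives $|\E_gX|\le C\sqrt\kappa$. For
sub-exponential $Y$ it gives
\[
\E_gY-\E Y\le C\|Y\|_{\psi_1}(\sqrt\kappa+\kappa).
\]
In particular, $\E_gX^2\le C(1+\kappa)$. By Markov's inequality there is a point
$x_0$ with $x_0^2\le C(1+\kappa)$ and $a(x_0)^2+b(x_0)^2\le3V$.

Write $g(x)=g(x_0)+a(x_0)(x-x_0)+q(x)$. By Jensen's inequality,
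\[
\kappa\le\E_gg-\E g=a(x_0)\E_gX+\E_gq-\E q .
\]
If $\kappa\ge1$, then $\E_g|q|+\E|q|\le Cc_0\kappa$. If $\kappa<1$, then
$\|q(X)\|_{\psi_1}\le Cb(x_0)$, and so $\E_gq-\E q\le Cb(x_0)\sqrt\kappa$. In
both cases $\kappa\le C\sqrt{V\kappa}+Cc_0\kappa$, and the claim follows for
small $c_0$.
\end{proof}

\begin{lemma}\label{lem:row}
There are absolute constants $\Lambda\ge20$ and $C$ with the following property.
Let $Cd\le N\le d^5$ and $v>0$. Let $G$ be a function of $n\le N$ independent
variables $X_i$, and let $G_i$ be a function of the variables other than $X_i$.
Suppose that, on an event of probability at least $1-e^{-\Lambda d/4}$,
\[
|G-G_i|\le a_i+b_i\ \text{ and }\ 0\le a_i\le\sqrt{v/d}\ \text{ for all }i,
\qquad\sum_ia_i^2\le v .
\]
Suppose also that $b_i\ge0$ has $\psi_1$-norm at most $\sqrt{v/N}$,
conditionally on the variables other than $X_i$. Then
$|G-\operatorname{med}G|\le C\sqrt{vd}$ with probability at least $1-2e^{-5d}$.
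\end{lemma}

\begin{proof}
We may assume that $v=1$ and $\operatorname{med}G=0$. Let $\bar G$ and
$\bar G_i$ be the truncations of $G$ and $G_i$ to $[-C_1\sqrt d,C_1\sqrt d]$,
where $C_1\ge2$ will be chosen below, and let $\Lambda=16C_1$. Fix
$|t|\le\sqrt d$, and put $x_i=t(\bar G-\bar G_i)$. The modified logarithmic
Sobolev inequality~\cite[Theorem 6.6]{BLM} gives
\[
\operatorname{Ent}(e^{t\bar G})\le\sum_i\E\big[e^{t\bar G}(e^{-x_i}+x_i-1)\big]
\le\sum_i\E\big[e^{t\bar G}x_i^2e^{|x_i|}\big].
\]
Since the median is zero, $\E e^{t\bar G}\ge1/2$. The exceptional event
contributes at most $4Nt^2C_1^2d\,e^{3C_1d-4C_1d}\le Ct^2$ to the right side,
where $C$ does not depend on $C_1$.

Off that event, $|t|a_i\le1$. By considering the cases $|t|b_i\le1$ and
$|t|b_i>1$ separately, we obtain
\[
x_i^2e^{|x_i|}\le15t^2\big(a_i^2+b_i^2e^{|t|b_i}\big),\qquad
e^{-1-|t|b_i}\le e^{t\bar G}/e^{t\bar G_i}\le e^{1+|t|b_i}.
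\]
The terms $a_i^2$ contribute at most $15t^2\,\E e^{t\bar G}$ in total. Since
$|t|/\sqrt N$ is small, conditioning on the variables other than $X_i$ gives
\[
\E\big[e^{t\bar G_i}b_i^2e^{2|t|b_i}\big]\le\frac CN\,\E e^{t\bar G_i},\qquad
\E e^{t\bar G}\ge c\,\E e^{t\bar G_i}-e^{-3C_1d}.
\]
The second inequality implies $\E e^{t\bar G_i}\le C\,\E e^{t\bar G}$. Hence
$\operatorname{Ent}(e^{t\bar G})\le C_2t^2\,\E e^{t\bar G}$, where $C_2$ does not
depend on $C_1$.

Herbst's argument, with $t=\pm\sqrt d$, shows that
$|\bar G-\E\bar G|\le(C_2+5)\sqrt d$ with probability at least $1-2e^{-5d}$.
Since the median is zero, this also gives $|\E\bar G|\le(C_2+5)\sqrt d$. With
$C_1=2C_2+11$, the truncation is inactive on this event, and the claim follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BZ} P.~C. Bellec and C.-H. Zhang. De-biasing convex regularized
estimators and interval estimation in linear models. arXiv:1912.11943.
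\bibitem{Bhatia} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{BRT} P.~J. Bickel, Y. Ritov and A.~B. Tsybakov. Simultaneous analysis
of Lasso and Dantzig selector. \emph{Ann. Statist.} 37, 2009.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration
Inequalities}. Oxford University Press, 2013.
\bibitem{CP} E.~J. Cand\`es and Y. Plan. Tight oracle bounds for low-rank matrix
recovery from a minimal number of random measurements. arXiv:1001.0339.
\bibitem{CCFMY} Y. Chen, Y. Chi, J. Fan, C. Ma and Y. Yan. Noisy matrix
completion: understanding statistical guarantees for convex relaxation via
nonconvex optimization. \emph{SIAM J. Optim.} 30, 2020.
\bibitem{EK} N. El Karoui. On the impact of predictor geometry on the
performance on high-dimensional ridge-regularized generalized robust regression
estimators. \emph{Probab. Theory Related Fields} 170, 2018.
\bibitem{HS} Q. Han and Y. Shen. Universality of regularized regression
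estimators in high dimensions. arXiv:2206.07936.
\bibitem{KLT} V. Koltchinskii, K. Lounici and A.~B. Tsybakov. Nuclear norm
penalization and optimal rates for noisy low rank matrix completion.
\emph{Ann. Statist.} 39, 2011.
\bibitem{Lounici} K. Lounici. Optimal spectral norm rates for noisy low-rank
matrix completion. arXiv:1110.5346.
\bibitem{MW} Z. Ma and Y. Wu. Volume ratio, sparsity, and minimaxity under
unitarily invariant norms. arXiv:1306.3609.
\bibitem{McRae} A.~D. McRae. Low solution rank of the matrix LASSO under RIP
with consequences for rank-constrained algorithms. arXiv:2404.12828.
\bibitem{MZ} A.~D. McRae and R.~Y. Zhang. Sharp recovery and landscape
guarantees for the nonconvex matrix LASSO. arXiv:2604.19381.
\bibitem{NW} S. Negahban and M.~J. Wainwright. Estimation of (near) low-rank
matrices with noise and high-dimensional scaling. \emph{Ann. Statist.} 39, 2011.
arXiv:0912.5100.
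\bibitem{RFP} B. Recht, M. Fazel and P.~A. Parrilo. Guaranteed minimum-rank
solutions of linear matrix equations via nuclear norm minimization.
\emph{SIAM Review} 52, 2010.
\bibitem{RT} A. Rohde and A.~B. Tsybakov. Estimation of high-dimensional
low-rank matrices. \emph{Ann. Statist.} 39, 2011.
\bibitem{SZ} D. St\"oger and Y. Zhu. Non-convex matrix sensing: breaking the
quadratic rank barrier in the sample complexity. \emph{COLT}, 2025.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge
University Press, 2018.
\bibitem{Xia} D. Xia. Optimal Schatten-$q$ and Ky-Fan-$k$ norm rate of low rank
matrix estimation. arXiv:1403.6499.
\bibitem{Zhang} R.~Y. Zhang. Sharp restricted isometry thresholds for global
minima of rank-restricted matrix LASSO. arXiv:2608.29018.
\end{thebibliography}

\end{document}
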